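\documentclass{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\nat}{{\mathbb N}}
\newcommand{\ganz}{{\mathbb Z}}
\newcommand{\TF}{{\mathcal T}}
\newcommand{\WF}{{\mathcal W}}

\theoremstyle{plain}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Lem}[Tm]{Lemma}

\begin{document}

\title{End-transitive graphs without structure trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamann proved that a connected end-transitive graph with infinitely many ends and unbounded vertex orbits is, up to a rayless part, quasi-isometric to a tree. We give a short proof that needs nothing beyond K\"onig's infinity lemma. The method also applies to graphs in which the stabilizer of an end is vertex-transitive.
\end{abstract}

\section{Introduction}

Answering a question of Woess~\cite{W}, M\"oller~\cite{M} and Nevo~\cite{N} showed that locally finite end-transitive graphs with infinitely many ends resemble trees.
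Hamann~\cite{H} removed the assumption of local finiteness.
To state his theorem, write $G(x,R)$ for the subgraph of~$G$ induced by the vertices at distance at most $R$ from the $\Aut(G)$-orbit of the vertex~$x$.

\begin{Tm}\label{main}
Suppose that the connected graph $G$ has at least two ends, that $\Aut(G)$ is transitive on the ends, and that no non-empty vertex set of finite diameter is $\Aut(G)$-invariant.
Then, for each vertex $x$ and all sufficiently large $R\in\nat$, the graph $G(x,R)$ is quasi-isometric to a tree and $G-G(x,R)$ is rayless.
\end{Tm}

In~\cite{H} the theorem is stated for infinitely many ends.
Its proof starts from the theory of vertex cuts of Dunwoody and Kr\"on~\cite{DK}, which provides an invariant nested cut system and a structure tree.
It then matches the ends of the graph with those of the tree, counts the orbits of blocks, and bounds the distances between separators and their overlaps.

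Our proof needs none of these steps.
We take an arbitrary finite connected set $S$ that separates two ends, and we find one automorphism $g$ that pushes a side of~$S$ into itself.
The main observation is that any two ends can be approximated simultaneously by an image of the two ends of~$g$ (Lemma~\ref{key}).
Consequently, any two vertices of $G(x,R)$ can be moved close to the sequence $(g^nx)_{n\in\ganz}$.
There every path between them has to cross the sets $g^nS$ one after the other, and this forces $G(x,R)$ to be tree-like.
The proof is complete at the end of Section~\ref{MainSection}.
In Section~\ref{ShapeSection} we derive the further assertions of the long form of the theorem, \cite[Theorem~6.5]{H}.

\bigskip

Woess also asked about graphs in which the stabilizer of an end is vertex-transitive.
M\"oller~\cite{M2} settled the locally finite case, Kr\"on~\cite{K} treated edge ends, and Hamann~\cite{H} obtained the following two theorems.
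We reprove them in Section~\ref{StabSection}.

\begin{Tm}\label{stab}
If a connected graph $G$ has infinitely many ends and the stabilizer of an end $\omega$ is transitive on~$VG$, then $G$ is quasi-isometric to a regular tree of degree at least~$3$.
\end{Tm}

(Subdividing every edge once gives a semi-regular tree of minimum degree~$2$, as in the formulation of~\cite{H}.)

\begin{Tm}\label{dense}
In the situation of Theorem~\ref{stab}, every end $\omega'\ne\omega$ has a dense orbit in the space of ends under the stabilizer of~$\omega$.
\end{Tm}

\section{Preliminaries}

\subsection{Ends and shrinking sequences}

Our terminology follows~\cite{D}.
Let $G$ be a connected graph with vertex set $V$ and metric~$d$.
We identify vertex sets with the subgraphs they induce and call them {\em bounded} if their $d$-diameter is finite.
The closed ball of radius $r$ around $x$ is $B_r(x)$, and $N(A)$ is the set of vertices outside $A$ with a neighbour in~$A$.
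Automorphisms act on the left.

Two rays belong to the same {\em end} if no finite vertex set separates their tails.
For an end $\eta$ and a finite set $X\sub V$, let $C(X,\eta)$ be the component of $G-X$ that contains tails of the rays of~$\eta$; we say that $\eta$ {\em lives} in it.
A sequence of vertices or of non-empty vertex sets {\em converges} to~$\eta$ if, for every finite~$X$, almost all its terms lie in $C(X,\eta)$.
A ray is {\em metric} if it has only finitely many vertices in each bounded set, and an end is {\em non-local} if it contains a metric ray.

If $X$ is connected and $C$ is a component of $G-X$, then $V\sm C$ is connected.
This gives the following fact.
\begin{equation}\label{cover}
\parbox{0.85\textwidth}{If $X$ and $Y$ are disjoint connected sets, $C$ is the component of $G-X$ containing~$Y$, and $D$ is the component of $G-Y$ containing~$X$, then $C\cup D=V$.}
\end{equation}
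Indeed, $V\sm C$ is connected, contains $X$ and avoids~$Y$.

We write $A\Subset B$ if $A\cup N(A)\sub B$. This is equivalent to $V\sm B\Subset V\sm A$.
A sequence $D_0,D_1,\ldots$ of non-empty connected proper subsets of~$V$ {\em shrinks} if $D_{n+1}\Subset D_n$ for all~$n$.
Then $d(D_{n+k},V\sm D_n)>k$ for all $n,k\geq 0$.
In particular, a bounded set meets only finitely many~$D_n$.

\begin{Lem}\label{shrink}
Every shrinking sequence $(D_n)$ converges to a non-local end.
\end{Lem}

\begin{proof}
Pick $v_n\in D_n$ and join $v_n$ to $v_{n+1}$ by a path in~$D_n$.
Each bounded set meets only finitely many of these paths.
So their union is infinite, connected and locally finite, and by K\"onig's lemma it contains a ray.
This ray is metric and has a tail in every~$D_n$. Let $\eta$ be its end.
If $X$ is finite and $n$ is large, then the connected set $D_n$ avoids~$X$ and hence lies in $C(X,\eta)$.
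\end{proof}

\subsection{Quasi-isometries to trees}

A map $\varphi$ between metric spaces is a {\em quasi-isometry} if, for some $c\ge1$, every point of the target is within distance $c$ of the image and
$c^{-1}d(u,v)-c\le d(\varphi u,\varphi v)\le c\,d(u,v)+c$ for all $u,v$.

A {\em $\Delta$-chain} from $u$ to~$v$ in a graph is a sequence of vertices $u=w_0,\ldots,w_m=v$ such that consecutive terms have distance at most~$\Delta$ and every $u$--$v$ path meets each of the balls $B_\Delta(w_i)$.
The next lemma is a variant of Manning's bottleneck criterion~\cite{Ma}, and the tree in its proof is a standard one, see~\cite{CD,KM}.

\begin{Lem}\label{tree}
Let $H$ be a connected graph and $\Delta\in\nat$. If any two vertices of~$H$ are joined by a $\Delta$-chain, then $H$ is quasi-isometric to a tree.
\end{Lem}

\begin{proof}
Fix a vertex $o$ and call $d(o,v)$ the {\em level} of~$v$.
Call two vertices of level $n$ equivalent if they lie in the same component of $H-B_{n-1}(o)$.
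Let $T$ be the graph on the equivalence classes in which distinct classes are adjacent if an edge of~$H$ joins them.
Distinct classes of the same level are not adjacent, and each class of level $n\ge1$ has exactly one neighbour of level $n-1$.
So $T$ is a tree.

Let $u,v$ be equivalent vertices of level~$n$, and let $(w_i)$ be a $\Delta$-chain between them.
Some $u$--$v$ path uses only levels at least~$n$, so each $w_i$ has level at least $n-\Delta$.
Another $u$--$v$ path lies in the union of a shortest $o$--$u$ path and a shortest $o$--$v$ path.
So $w_i$ is within distance $\Delta$ of a vertex of one of these two paths, and that vertex has level at least $n-2\Delta$.
Thus every $w_i$ is within distance $3\Delta$ of~$u$ or of~$v$.
As the chain leads from $u$ to $v$ in steps of length at most~$\Delta$, we get $d(u,v)\le7\Delta$.

The quotient map $\pi$ of $H$ onto $T$ therefore satisfies, for all vertices $u,v$,
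\[
d_T(\pi u,\pi v)\le d(u,v)\le(7\Delta+1)\,d_T(\pi u,\pi v)+7\Delta.\qedhere
\]
\end{proof}

\section{Translations}\label{TranslSection}

In this section $G$ is a connected graph, $x$ is a vertex, and $\Gamma\le\Aut(G)$ is a group whose orbit $O:=\Gamma x$ is unbounded.
The first lemma compares a ball with a distant copy of itself, an idea that is also used in~\cite[Lemma~3.5]{H}.

\begin{Lem}\label{limit}
For every non-empty finite set $S\sub V$, some sequence of $\Gamma$-images of~$S$ converges to a non-local end.
\end{Lem}

\begin{proof}
Starting with $D_{-1}=V$, we choose for each $n\geq0$ a component $D_n$ of $G-B_n(x)$ such that $D_n\Subset D_{n-1}$ and $O\cap D_n$ is unbounded.
Put $B=B_n(x)$.
Any component $C$ of $G-B$ that meets $D_{n-1}$ satisfies $C\Subset D_{n-1}$, since $C\cup N(C)$ is connected and avoids $B_{n-1}(x)$.

Take $\gamma\in\Gamma$ with $\gamma x\in D_{n-1}$ and $d(x,\gamma x)>2n$.
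By~\eqref{cover} there are components $C,C'$ of $G-B$ with $\gamma B\sub C$ and $C\cup\gamma C'=V$.
If $O\cap C$ is unbounded, let $D_n=C$.
Otherwise $O\sm\gamma C'$ is bounded, and hence so is $O\sm C'$.
Then $C'$ contains an unbounded part of $O\cap D_{n-1}$, and we let $D_n=C'$.

The sequence $(D_n)_{n\ge0}$ shrinks, so it converges to a non-local end.
Choose $r$ with $S\sub B_r(x)$ and $\gamma_n\in\Gamma$ with $\gamma_nx\in D_{n+r}$.
Then $\gamma_nS\sub D_n$.
\end{proof}

From now until the end of Section~\ref{ShapeSection} we assume in addition that
\begin{itemize}
\item[$(*)$] $G$ has at least two non-local ends, and $\Gamma$ is transitive on the non-local ends.
\end{itemize}
We obtain a translation by a classical argument, compare Halin~\cite{Ha} and Jung~\cite{J}.

\begin{Lem}\label{transl}
There are a finite connected set $S\ni x$, a component $A$ of $G-S$, and $g\in\Gamma$ with $g(A\cup S)\sub A$.
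\end{Lem}

\begin{proof}
Choose a finite connected set $S\ni x$ such that non-local ends live in two distinct components $A,B$ of $G-S$.
By Lemma~\ref{limit} and~$(*)$ there are $\alpha,\beta\in\Gamma$ with $\alpha S\sub A$ and $\beta S\sub B$.
By~\eqref{cover} there are components $A',B'$ of $G-S$ with
\[
\alpha(V\sm A')\sub A\quad\text{and}\quad\beta(V\sm B')\sub B.
\]
If $A'\ne A$, take $g=\alpha$.
If $B'\ne B$, take $g=\beta$, with $B$ in place of~$A$.
In the remaining case $\alpha\beta(A\cup S)\sub\alpha B\sub A$, and we take $g=\alpha\beta$.
\end{proof}

Fix such $S,A,g$. For $n\in\ganz$ put $S_n=g^nS$, $A_n=g^nA$ and $x_n=g^nx$.
Then
\[
x_n\in S_n\sub A_{n-1}\sm A_n,\qquad N(A_n)\sub S_n,\qquad A_n\Subset A_{n-1}.
\]
So the sets $S_n$ are pairwise disjoint, and
\begin{equation}\label{cross}
\text{every walk from $S_i$ to $S_j$ meets $S_k$ whenever $i\le k\le j$.}
\end{equation}
The sequences $(A_n)_{n\ge0}$ and $(V\sm A_{-n})_{n\ge0}$ shrink.
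Let $\omega^+$ and $\omega^-$ be the non-local ends to which they converge.
Then $x_n$ converges to $\omega^\pm$ as $n\to\pm\infty$.
The end $\omega^+$ lives in every $A_n$, while $\omega^-$ lives in none.

The next lemma is the heart of the proof.
It is related to the bilateral denseness theorems of Pavone~\cite{P} and Hamann~\cite{H2}, which approximate pairs of ends by the ends of varying translations.
Under $(*)$, the conjugates of the single element $g$ suffice.

\begin{Lem}\label{key}
Let $\eta^-,\eta^+$ be distinct non-local ends and let $X\sub V$ be finite.
Then there is $\gamma\in\Gamma$ such that $\gamma\omega^-$ lives in $C(X,\eta^-)$ and $\gamma\omega^+$ lives in $C(X,\eta^+)$.
\end{Lem}

\begin{proof}
By enlarging $X$ we may assume that it is connected and that $C:=C(X,\eta^-)$ and $D:=C(X,\eta^+)$ are distinct.
Then $W:=V\sm C$ is connected and $D\Subset W$.
Choose $\alpha,\beta\in\Gamma$ with $\alpha\omega^-=\eta^-$ and $\beta\omega^+=\eta^+$.
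For large $n$ we have $\alpha(V\sm A_{-n})\sub C$, that is $W\sub\alpha A_{-n}$, and also $\beta A_n\sub D$.
So $h:=\beta g^{2n}\alpha^{-1}$ satisfies
\[
hW\sub\beta A_n\sub D\Subset W.
\]
Thus $(h^kW)_{k\ge0}$ shrinks. By Lemma~\ref{shrink} and~$(*)$ it converges to $\delta\omega^+$ for some $\delta\in\Gamma$.

Fix $k$ so large that $h^kW\sub C(\delta S,\delta\omega^+)=\delta A$.
The rays of $\delta\omega^-$ have tails outside $\delta A$, so $\delta\omega^-$ lives in $V\sm h^kW=h^kC$.
Since $h^mW\sub h^kD$ for all $m>k$, the end $\delta\omega^+$ lives in $h^kD$.
Hence $\gamma=h^{-k}\delta$ is as required.
\end{proof}

\section{End-transitive graphs}\label{MainSection}

We keep the assumptions and the notation of Section~\ref{TranslSection}, and we form $G(x,R)$ with the orbit $\Gamma x$.
Let $R$ be any integer with $S\cup\{gx\}\sub B_R(x)$, and put $H=G(x,R)$.
We write $d_H$ for the distance in~$H$.
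Note that $d_H(y,z)=d(y,z)$ if $y\in\Gamma x$ and $z\in B_R(y)$.

\begin{Lem}\label{axis}
For any two vertices $u,v$ of~$H$ there are $\gamma\in\Gamma$ and $i,j\in\ganz$ with $d_H(u,\gamma x_i)\le3R$ and $d_H(v,\gamma x_j)\le3R$.
\end{Lem}

\begin{proof}
Choose $\alpha,\beta\in\Gamma$ with $u\in B_R(\alpha x)$ and $v\in B_R(\beta x)$.
If $\alpha S$ meets $\beta S$, take $\gamma=\alpha$ and $i=j=0$.

Suppose that they are disjoint.
Since $\alpha S$ separates two non-local ends and $\beta S$ is connected, some non-local end lives in a component $C$ of $G-\alpha S$ that avoids~$\beta S$.
Likewise, one lives in a component $D$ of $G-\beta S$ that avoids~$\alpha S$.
By~\eqref{cover} the sets $C$ and $D$ are disjoint.
Lemma~\ref{key}, applied with $X=\alpha S\cup\beta S$, gives $\gamma\in\Gamma$ such that $\gamma x_{-n}\in C$ and $\gamma x_n\in D$ for all large~$n$.
So for some $i$ we have $\gamma x_i\in C$ and $\gamma x_{i+1}\notin C$.
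A shortest path between these two vertices meets $\alpha S$, necessarily in a vertex of $B_R(\gamma x_i)\cap B_R(\alpha x)$.
Hence $d_H(u,\gamma x_i)\le3R$.
The same argument with $D$ gives~$j$.
\end{proof}

\begin{Tm}\label{general}
The graph $H$ is connected and quasi-isometric to a tree, and it meets every ray that belongs to a non-local end of~$G$.
\end{Tm}

\begin{proof}
Since $d_H(x_n,x_{n+1})\le R$, Lemma~\ref{axis} shows that $H$ is connected.
Let $u,v$ be vertices of~$H$.
After applying an element of~$\Gamma$ and possibly exchanging $u$ and~$v$, we have $d_H(u,x_i)\le3R$ and $d_H(v,x_j)\le3R$ with $i\le j$.
Let $Q$ be any $u$--$v$ path in~$G$.
Extend it to a walk from $x_i$ to~$x_j$ by two paths in~$H$ of length at most~$3R$.
By~\eqref{cross} this walk meets $S_k\sub B_R(x_k)$ for $i\le k\le j$.
So $Q$ contains a vertex of~$H$ within $d_H$-distance $4R$ of~$x_k$.
Thus $u,x_i,x_{i+1},\ldots,x_j,v$ is a $4R$-chain in~$H$, and Lemma~\ref{tree} applies.

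For all large~$n$, a given ray of $\omega^+$ starts outside $A_n$ and has a tail in~$A_n$, so it meets $S_n\sub H$.
The last assertion now follows from~$(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The orbits of $\Gamma=\Aut(G)$ are unbounded, so $G$ has a non-local end by Lemma~\ref{limit}.
By end-transitivity all ends are non-local.
Hence $(*)$ holds, and Theorem~\ref{general} gives both assertions.
\end{proof}

It does not matter whether $H$ carries its own metric or that of~$G$.
Indeed, $d(x_i,x_j)\ge|i-j|$ by~\eqref{cross}, so Lemma~\ref{axis} gives
\begin{equation}\label{metrics}
d(u,v)\le d_H(u,v)\le R\,\bigl(d(u,v)+6R\bigr)+6R\qquad\text{for all }u,v\in H.
\end{equation}

\section{Regular trees and geodetic double rays}\label{ShapeSection}

This section supplements Theorem~\ref{general} with the remaining assertions of \cite[Theorem~6.5]{H}.
We first show that the tree can be chosen regular.

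\begin{Lem}\label{regular}
Let $H$ be any graph as in Lemma~\ref{tree} that has at least three non-local ends.
Suppose that all its vertices are within distance $R$ of the $\Aut(H)$-orbit of a vertex~$o$.
Then $H$ is quasi-isometric to a regular tree of degree at least~$3$.
\end{Lem}

\begin{proof}
Let $T$ be the tree from Lemma~\ref{tree}, rooted at $\{o\}$.
For a class $t$ of level~$n$, let $C_t$ be the component of $H-B_{n-1}(o)$ containing it.
Call $t$ {\em alive} if $C_t$ contains a metric ray.
Fix $\rho\ge7\Delta+R$ so large that the number $\kappa$ of components of $H-B_\rho(o)$ containing a metric ray is at least~$3$.
Each class $t$ lies in an image of $B_\rho(o)$, and the sets $C_s$ for the children $s$ of~$t$ are distinct components of $H-t$.
So at most $\kappa$ children of~$t$ are alive.

Let $m=2(\rho+R)+1$, and suppose that $t$ has level~$n$ and a descendant of level $n+m$.
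Then $C_t$ has a vertex of level $n+\rho+R$, so it contains an image $B$ of $B_\rho(o)$ that uses only levels less than $n+m$.
As $H-C_t$ is connected or empty, $C_t$ contains at least $\kappa-1$ components of $H-B$ with a metric ray, and all $\kappa$ of them if $t$ is the root.
Each of these contains $C_s$ for some $s$ of level $n+m$ that is alive.
In particular, $t$ is alive.

Let $T'$ be the tree on the classes that are alive and have level divisible by~$m$, each joined to its descendants in~$T'$ that are $m$ levels further on.
Every vertex of $T$ is within distance $2m$ of such a class, so $T'$ is quasi-isometric to~$T$.
All degrees of~$T'$ lie between $\kappa$ and $\kappa^m+1$.
If $\kappa$ is infinite, $T'$ is regular.
Otherwise we replace each vertex of degree $k$ by a path with $k-2$ vertices, distributing its edges so as to obtain the $3$-regular tree, which is thus quasi-isometric to~$T'$.
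\end{proof}

We return to $H=G(x,R)$.
One assertion of \cite[Theorem~6.5]{H} mentions the basic structure trees for the non-local ends.
We use only the following features of their construction (see \cite{DK} and \cite[Section~2.2]{H}), and call any tree $\TF$ that has them a {\em structure tree}.
The group $\Gamma$ acts on~$\TF$.
One bipartition class of~$\TF$ is a $\Gamma$-orbit $\WF$ of vertex sets of~$G$ that separate two non-local ends and have the least size possible for this.
No member of~$\WF$ separates two vertices of another.
For distinct $Z,Z',Z''\in\WF$, the vertex $Z$ lies between $Z'$ and $Z''$ in~$\TF$ if and only if $Z$ separates $Z'\sm Z$ from $Z''\sm Z$ in~$G$.

\begin{Lem}\label{structure}
Every structure tree $\TF$ is quasi-isometric to~$H$.
\end{Lem}

\begin{proof}
Let $\Sigma$ consist of the members of~$\WF$ that separate $\omega^-$ from~$\omega^+$.
Given distinct $Z,Z'\in\WF$, choose a component $C$ of $G-Z$ avoiding~$Z'$ and a component $C'$ of $G-Z'$ avoiding~$Z$, each containing a metric ray.
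Both are components of $G-(Z\cup Z')$.
They are distinct, as otherwise the smaller set $Z\cap Z'$ would separate two non-local ends.
By Lemma~\ref{key}, some $\Gamma$-image of $\Sigma$ contains both $Z$ and~$Z'$.

Fix $Z_0\in\Sigma$.
As $g^nZ_0$ converges to $\omega^\pm$ for $n\to\pm\infty$, the set $\Sigma$ consists of those $Z\in\WF$ that lie between $g^{-n}Z_0$ and $g^nZ_0$ for all large~$n$.
So $\Sigma$ spans a subtree of~$\TF$ of maximum degree at most~$2$.
This subtree is $g$-invariant, and $g^2$ fixes no member of~$\WF$.
Hence it is a double ray along which $g$ translates, and $\Sigma$ consists of finitely many $\langle g\rangle$-orbits.
Since $|n|\le d(x,x_n)\le R|n|$, the distance in~$\TF$ and the Hausdorff distance in~$G$ are quasi-isometric on~$\Sigma$.
By the first paragraph the same holds on all of~$\WF$.
With the former metric $\WF$ is quasi-isometric to~$\TF$. With the latter it is quasi-isometric to $\Gamma x$, and so to~$H$ by~\eqref{metrics}.
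\end{proof}

\begin{Tm}\label{long}
Assume in addition that $G$ has at least three non-local ends.
\begin{enumerate}[(a)]
\item All geodetic double rays of~$G$ lie in $G(x,17R)$.
\item The graph $G-H$ contains no metric ray of~$G$.
\item The following are equivalent:
\begin{enumerate}[(i)]
\item for some $r$, every vertex is within distance $r$ of a geodetic double ray;
\item $G=G(x,r)$ for some~$r$, that is, some bounded set meets every $\Gamma$-orbit;
\item $G$ is quasi-isometric to a regular tree of degree at least~$3$;
\item $G$ is quasi-isometric to a tree all of whose degrees are at least~$2$.
\end{enumerate}
For any structure tree $\TF$, they hold if and only if $G$ is quasi-isometric to~$\TF$.
\item The graph $H$ has all the properties in~(c).
\end{enumerate}
\end{Tm}

\begin{proof}
Part (b) is contained in Theorem~\ref{general}.
By~(b), each vertex of a geodetic double ray lies on a shortest path $Q$ between two vertices $u,v$ of~$H$.
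The proof of Theorem~\ref{general} gives vertices $u=q_0,\ldots,q_m=v$ of~$Q$ within distance $4R$ of the successive terms of a $4R$-chain in~$H$.
The subpaths of~$Q$ between consecutive $q_k$ cover~$Q$ and have length at most $12R$. This proves~(a).

The shortest $x_n$--$x_{n+1}$ paths lie in $H\cap A_{n-1-R}$.
As in Lemma~\ref{shrink}, it follows that $H$ contains a metric ray of~$\omega^+$.
Any two rays of~$H$ in~$\omega^+$ meet $S_n$ for all large~$n$, so they are equivalent in~$H$.
By~\eqref{metrics} and~$(*)$, the non-local ends of~$H$ therefore correspond bijectively to those of~$G$.
Thus $H$ itself satisfies our assumptions, and as it has property~(ii), part~(d) follows from~(c).
Also, Lemma~\ref{regular} applies to~$H$.

We turn to~(c). By~(a), (i) implies~(ii).
For the converse it suffices to find one geodetic double ray.
On a shortest $x_{-n}$--$x_n$ path, mark the first vertex in~$S_k$ for each $|k|\le n$.
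By~\eqref{cross} these vertices appear in the order of~$k$.
As the $S_k$ are finite, a diagonal argument gives $s_k\in S_k$ $(k\in\ganz)$, any finitely many of which lie in this order on a shortest path.
Joining consecutive $s_k$ by shortest paths gives a geodetic double ray (compare~\cite{PW}).

If (ii) holds, then $G=H$ for large~$R$, which gives~(iii). Clearly (iii) implies~(iv).
Let $\varphi\colon G\to T$ be a quasi-isometry as in~(iv), let $v\in V$, and take a double ray of~$T$ through~$\varphi v$.
Each of its halves is followed at bounded distance by the image of a metric ray of~$G$, and by~(b) this ray meets $H$ infinitely often.
So $\varphi(H)$ meets two components of $T-\varphi v$.
As $H$ is connected, the distance from $\varphi v$ to $\varphi(H)$ is bounded independently of~$v$. This gives~(ii).

Finally, by Lemmas~\ref{regular} and~\ref{structure}, a structure tree is quasi-isometric both to~$H$ and to a regular tree of degree at least~$3$.
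So being quasi-isometric to it follows from~(ii) and implies~(iii).
\end{proof}

\section{The stabilizer of an end}\label{StabSection}

We now drop~$(*)$.
Instead, $G$ is a connected graph with at least three ends, and $\Gamma\le\Aut(G)$ is vertex-transitive and fixes an end~$\omega$.
The first lemma is in the spirit of Diestel, Jung and M\"oller~\cite{DJM}. The counting of separators in its proof is well known, compare~\cite{TW}.

\begin{Lem}\label{room}
If $X\sub V$ is finite, then each infinite component $U$ of $G-X$ contains a $\Gamma$-image of every finite vertex set.
\end{Lem}

\begin{proof}
By vertex-transitivity it suffices to show that $U$ is unbounded.
Suppose that $U\cup X$ has finite diameter~$r$.

For some vertex~$v$, and hence for each, there is a finite set $X_v$ with $v\notin X_v\cup C(X_v,\omega)$.
Fix a vertex~$y$ and put $Y_0=\{y\}$ and $Y_{n+1}=Y_n\cup\bigcup_{v\in Y_n}X_v$.
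Then the sequence $C(Y_n,\omega)$ shrinks.
So $C:=C(Y_{r+1},\omega)$ is unbounded and $d(y,N(C))>r$.
Let $D$ be the component of $G-N(C)$ containing~$y$, let $Z=N(D)$, and let $D'$ be the component of $G-Z$ containing~$C$.
Then $D\ne D'$ and $N(D)=N(D')=Z$.

Given $u\in U$, choose $\gamma\in\Gamma$ with $u\in\gamma Z$.
Each of $\gamma D$ and $\gamma D'$ contains a neighbour of~$u$ and a vertex at distance more than $r$ from~$u$, so each meets~$X$.
Thus $u$ lies in an inclusion-minimal $a$--$b$ separator of size~$|Z|$, namely~$\gamma Z$, for some $a,b\in X$.
But in any graph there are only finitely many minimal $a$--$b$ separators of a given size~$k$.
This follows by induction: for $k\geq 1$ each contains a vertex $p$ of a fixed $a$--$b$ path, and its other vertices form a minimal $a$--$b$ separator once $p$ is deleted from the graph.
Hence $U$ is finite, a contradiction.
\end{proof}

\begin{Lem}\label{push}
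Let $S$ be finite and connected, and let $A,B$ be infinite components of $G-S$ other than $C(S,\omega)$, possibly equal.
Then $g(B\cup S)\sub A$ for some $g\in\Gamma$.
\end{Lem}

\begin{proof}
Choose $g$ with $gS\sub A$ by Lemma~\ref{room}.
The connected set $V\sm A$ avoids $gS$ and contains a ray of~$\omega$.
So it lies in $C(gS,\omega)=gC(S,\omega)$, which is disjoint from $g(B\cup S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
Given an end $\eta$ and a finite connected set~$X$, we need a $\Gamma$-image of $\omega'$ that lives in $C(X,\eta)$.
By Lemma~\ref{room}, this component contains a finite connected set that separates three ends pairwise.
By~\eqref{cover}, at least two of them live in $C(X,\eta)$, so we may assume that $\eta\ne\omega$.
Choose a finite connected set $S\supseteq X$ that separates $\omega$ from both $\eta$ and~$\omega'$.
Now apply Lemma~\ref{push} with $A=C(S,\eta)$ and $B=C(S,\omega')$.
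\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Lemma~\ref{push} gives $S,A,g$ with $g(A\cup S)\sub A\ne C(S,\omega)$.
Pick $x\in S$ and define $S_n,A_n,x_n,\omega^\pm$ and $R$ as in Sections~\ref{TranslSection} and~\ref{MainSection}.
Every set $V\sm A_{-n}$ contains a ray of~$\omega$, so $\omega^-=\omega$.
The non-local end $\omega^+$ has a dense orbit, so there are at least three non-local ends.
By Lemma~\ref{regular} it remains to join any two vertices $u=\alpha x$ and $v=\beta x$, where $\alpha,\beta\in\Gamma$, by a $(2R^2+R)$-chain.

Both sequences $u_n=\alpha x_{-n}$ and $v_n=\beta x_{-n}$ $(n\ge0)$ converge to~$\omega$.
If $v_l\in\alpha A_{-k}$ and $v_{l+1}\notin\alpha A_{-k}$, then a shortest $v_l$--$v_{l+1}$ path meets $\alpha S_{-k}$, so $d(u_k,v_l)\le2R$.
Such an $l$ exists once $k$ is so large that $v\in\alpha A_{-k}$.
Choose $i,j\ge0$ with $d(u_i,v_j)\le2R$ and $i+j$ minimal.

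Let $0\le k\le i-2R$.
Since $d(u_i,\alpha A_{-k})>i-k\ge2R$, we have $v_j\notin\alpha A_{-k}$.
The minimality of $i+j$ and the observation above then give $v\notin\alpha A_{-k}$.
But $u\in\alpha(A_{-k}\cup S_{-k})$, so every $u$--$v$ path meets $\alpha S_{-k}\sub B_R(u_k)$.
Each of the other vertices $u_k$ with $k\le i$ is within distance $2R^2$ of $u_{\max(0,i-2R)}$.
The same applies to $v_0,\ldots,v_j$.
Hence $u_0,\ldots,u_i,v_j,\ldots,v_0$ is the required chain.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CD} V.~Chepoi and F.~Dragan, A note on distance approximating trees in graphs, {\em European J. Combin.} {\bf 21} (2000).

\bibitem{D} R.~Diestel, {\em Graph Theory}, 5th edition, Springer, 2017.

\bibitem{DJM} R.~Diestel, H.A.~Jung and R.G.~M\"oller, On vertex transitive graphs of infinite degree, {\em Arch. Math.} {\bf 60} (1993).

\bibitem{DK} M.J.~Dunwoody and B.~Kr\"on, Vertex cuts, {\em J. Graph Theory} {\bf 80} (2015); arXiv:0905.0064.

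\bibitem{Ha} R.~Halin, Automorphisms and endomorphisms of infinite locally finite graphs, {\em Abh. Math. Sem. Univ. Hamburg} {\bf 39} (1973).

\bibitem{H} M.~Hamann, End-transitive graphs, {\em Israel J. Math.} {\bf 189} (2012). Numbers refer to arXiv:1003.3665.

\bibitem{H2} M.~Hamann, Group actions on metric spaces: fixed points and free subgroups, arXiv:1301.6513.

\bibitem{J} H.A.~Jung, A note on fragments of infinite graphs, {\em Combinatorica} {\bf 1} (1981).

\bibitem{K} B.~Kr\"on, Quasi-isometries between non-locally-finite graphs and structure trees, {\em Abh. Math. Sem. Univ. Hamburg} {\bf 71} (2001).

\bibitem{KM} B.~Kr\"on and R.G.~M\"oller, Quasi-isometries between graphs and trees, {\em J. Combin. Theory Ser. B} {\bf 98} (2008).

\bibitem{Ma} J.F.~Manning, Geometry of pseudocharacters, {\em Geom. Topol.} {\bf 9} (2005).

\bibitem{M} R.G.~M\"oller, Ends of graphs, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 111} (1992).

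\bibitem{M2} R.G.~M\"oller, Ends of graphs II, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 111} (1992).

\bibitem{N} A.~Nevo, A structure theorem for boundary-transitive graphs with infinitely many ends, {\em Israel J. Math.} {\bf 75} (1991).

\bibitem{P} M.~Pavone, Bilateral denseness of the hyperbolic limit points of groups acting on metric spaces, {\em Abh. Math. Sem. Univ. Hamburg} {\bf 67} (1997).

\bibitem{PW} N.~Polat and M.E.~Watkins, On translations of double rays in graphs, {\em Period. Math. Hungar.} {\bf 30} (1995).

\bibitem{TW} C.~Thomassen and W.~Woess, Vertex-transitive graphs and accessibility, {\em J. Combin. Theory Ser. B} {\bf 58} (1993).

\bibitem{W} W.~Woess, Topological groups and infinite graphs, {\em Discrete Math.} {\bf 95} (1991).

\end{thebibliography}

\end{document}
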